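\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{mainThm}{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qpbr}{\breve{\mathbb{Q}}_p}
\newcommand{\Lb}{\overline{L}}
\newcommand{\af}{\mathbb{A}_f}
\newcommand{\afp}{\mathbb{A}_f^p}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\scrI}{\mathscr{I}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
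\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bdr}{B_{\mathrm{dR}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\LGr}{LGr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\title[Isogeny classes by analytic continuation]{Mod $p$ isogeny classes on Shimura varieties by analytic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of van Hoften about the Kisin--Pappas models of Shimura varieties of Hodge type: the mod $p$ isogeny classes have the shape that Langlands and Rapoport predicted, and for quasi-split groups each of them contains the reduction of a special point. The geometry of affine Deligne--Lusztig varieties plays no role, and neither do shtukas or diamonds. Instead we continue a given lift analytically along an affine line in a flag variety. This is possible because weak admissibility implies admissibility at the Gauss points of the line, which we deduce from a computation with Laurent series.
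\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and statement of results}

\subsection{Introduction}
To compute the zeta function of a Shimura variety by the method of Langlands and Kottwitz, one has to know its points modulo $p$. Consider a Shimura datum $(G,X)$ of Hodge type, a place $v\mid p$ of its reflex field $E$, and a parahoric subgroup $U_p\subset G(\qp)$. Put $k=\overline{\mathbb{F}}_p$. A $k$-point $x$ of the integral model $\scrS_{U_p}=\varprojlim_{U^p}\scrS_{U^pU_p}$ carries an abelian variety $A_x$ with tensors in its cohomology, and so it has an isogeny class $\scrI_x\subset\scrS_{U_p}(k)$. The Langlands--Rapoport conjecture (\cite{LR}, \cite[Conjecture 9.2]{Rap}) predicts a \emph{uniformisation}
\begin{equation}\label{Eq:Unif}
 \scrI_x\simeq I_x(\Q)\backslash\bigl(X(\mu,b)\times G(\afp)\bigr).
\end{equation}
Here $I_x$ is the group of tensor-preserving self quasi-isogenies of $A_x$, and $X(\mu,b)$ is an affine Deligne--Lusztig set. When $G_{\qp}$ is quasi-split, Kisin, Madapusi Pera and Shin conjectured in addition that $\scrI_x$ contains the reduction of a special point \cite[Conjecture 1]{KMS}.

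The difficulty is that $\scrS_{U_p}$ is not defined by a moduli problem. An element of $X(\mu,b)$ gives an abelian variety isogenous to $A_x$, but it is not clear that this abelian variety comes from a point of $\scrS_{U_p}$.

Both statements were proved by Kisin \cite{Kis17} at hyperspecial level and by Zhou \cite{Zho} for residually split groups. Van Hoften \cite{vH}, with an appendix by Zhou, treated quasi-split groups. He obtained special points at every parahoric level, and he proved \eqref{Eq:Unif} when $U_p$ is very special, or $G_{\qp}$ is unramified, or the Shimura variety is proper. Gleason, Lim and Xu \cite{GLX} then removed these conditions, and their work underlies the later lifting theorems of \cite{KZ} and \cite{ShW}. The purpose of this paper is to give a simpler proof.

\subsection{Main results}\label{Sec:Main}
In the first two theorems we assume that $p>2$, that $G_{\qp}$ splits over a tamely ramified extension, and that $p\nmid|\pi_1(G^{\mathrm{der}})|$. We also assume that $U_p=\mG(\zp)$ for a parahoric group scheme $\mG$ that equals a Bruhat--Tits stabiliser. This holds for every parahoric if the inertia coinvariants of $\pi_1(G)$ are torsion-free, as is assumed in \cite{vH}. The integral models are those of Kisin and Pappas \cite{KP}.

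\begin{mainThm}\label{Thm:CM}
If $G_{\qp}$ is quasi-split, then every $x\in\scrS_{U_p}(k)$ is isogenous to the reduction of a special point.
\end{mainThm}

\begin{mainThm}\label{Thm:Unif}
For every $x\in\scrS_{U_p}(k)$ there is a $G(\afp)$-equivariant bijection \eqref{Eq:Unif}. Consequently the isogeny classes at level $U^pU_p$ are of the form
\[
 I_x(\Q)\backslash\bigl(X(\mu,b)\times G(\afp)/U^p\bigr).
\]
\end{mainThm}

These contain Theorems 1 and 2 of \cite{vH}. We deduce both from one statement about the generic fibre $\Sh=\varprojlim_U\Sh_U(G,X)$. Let $\Lb$ be an algebraic closure of $\qpbr=W(k)[1/p]$. Suppose that the abelian variety $A_P$ of a point $P\in\Sh(\Lb)$ has good reduction $\overline{A}_P$. Its Hodge filtration $\Fil_P$ is then a point of a flag variety $\mF_P$ for $G$, which parametrises filtrations on the isocrystal of $\overline{A}_P$; see Section \ref{Sec:Good}.

\begin{mainThm}\label{Thm:Lift}
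Let $(G,X)$ be any Shimura datum of Hodge type, let $p$ be any prime, and let $P\in\Sh(\Lb)$ have good reduction. For every weakly admissible $F\in\mF_P(\Lb)$ there are a point $Q\in\Sh(\Lb)$ of good reduction and a tensor-preserving quasi-isogeny $f:\overline{A}_P\to\overline{A}_Q$ with $f^*\Fil_Q=F$.
\end{mainThm}

\begin{Rem}
We claim novelty for the proof and not for the statements; compare \cite{GLX}. The He--Rapoport axioms \cite[Theorem 3]{vH} follow from uniformisation by \cite[Theorem 8.1]{Zho}. We do not revisit the application to Ekedahl--Oort strata in \cite[Theorem 4]{vH}.
\end{Rem}

\subsection{Overview of the proof}
The proofs in \cite{Kis17,Zho,vH} have two steps. A deformation argument shows that the elements of $X(\mu,b)$ that come from $\scrS_{U_p}$ form a union of connected components. A combinatorial study of these components then shows that all of them are reached. In \cite{vH} the second step is done at very special level, and a global argument with Kottwitz--Rapoport strata carries the result to other levels.

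Gleason, Lim and Xu keep the first step. For the second, they compare the components of $X(\mu,b)$ with those of a local Shimura variety, using kimberlites and the unibranchness of v-sheaf local models. They then use that $p$-adic period domains are connected. Gleason and Louren\c{c}o \cite{GL} proved this conjecture of Hartl by bounding the $\ell$-cohomological dimension of Newton strata in stacks of bundles on the Fargues--Fontaine curve.

\subsubsection{}
We take from \cite{GLX} the idea that the connectedness of the period domain is what matters, but we use none of the results just described. Join $\Fil_P$ to $F$ by an affine line in $\mF_P$. The Berkovich path between them on this line consists of its two ends and of Gauss points. The Gauss points are weakly admissible because they lie over the generic point of the line. They are then admissible, by the argument that Fargues and Fontaine use for classical points. That argument only requires the Galois invariants of $\bdr$ to be constants, and we check this by hand.

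The path therefore lies in the image of the period map of the \emph{Siegel} Rapoport--Zink space. On each connected component of the preimage of $\mF_P$, the conclusion of Theorem \ref{Thm:Lift} holds everywhere or nowhere, by analytic continuation. So it travels along the path from $\Fil_P$ to $F$.

For Theorem \ref{Thm:CM} we take $F$ to be fixed by a maximal torus of $I_x$. For Theorem \ref{Thm:Unif} we take $F$ to be the Hodge filtration of a lift of the $p$-divisible group defined by a given element of $X(\mu,b)$. All parahoric levels are treated at once.

\subsubsection{}
Several parts of the argument have precedents. The closest is due to Hartl \cite{Har11}, in equal characteristic. He proves that weak admissibility implies admissibility over fields with finitely generated value group, and that the admissible locus is connected. For Gauss points with discretely valued residue field, Lemma \ref{Lem:Invariants} belongs to the theory of horizontal period rings of Brinon \cite{Bri} and Ohkubo \cite{Ohk}; a path forces us to treat all real radii. Shen and Zhao \cite{SZ} show by a dimension count that certain Gauss points of a flag variety lie in its basic Newton stratum. Pulling a Shimura variety back to a Siegel Rapoport--Zink space is a device of Howard and Pappas \cite{HP}. The deductions in Section \ref{Sec:Unif} are modelled on \cite[Sections 1.1, 2.1 and 2.2]{Kis17}.

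\subsection{Outline of the paper}
Section \ref{Sec:Local} is local and proves admissibility along the path. Section \ref{Sec:Lifting} proves Theorem \ref{Thm:Lift}. Section \ref{Sec:Unif} introduces the integral models and deduces Theorems \ref{Thm:CM} and \ref{Thm:Unif}. The results that we quote are stated where they are needed.

Throughout, $W=W(k)$ has Frobenius $\sigma$, and $|p|=1/p$. The letter $L$ denotes a finite extension of $\qpbr$ inside $\Lb$. We fix an isomorphism $\Lb\simeq\mathbb{C}$ under which $E\subset\mathbb{C}$ acquires the place $v$. Dieudonn\'e modules are contravariant.

\section{Admissibility along a line}\label{Sec:Local}
We first recall the notion of admissibility and state the result of this section, Proposition \ref{Prop:Path}. We then compute the Galois invariants of $\bdr$ at a Gauss point and deduce the proposition.

\subsection{Modifications of vector bundles}

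\subsubsection{}
Let $C$ be a complete algebraically closed extension of $\qpbr$. Attached to $C$ are the period rings $B\subset\bdr^+\subset\bdr$, the map $\theta:\bdr^+\to C$ with kernel generated by $t=\log[\epsilon]$, and the Fargues--Fontaine curve $\operatorname{Proj}\bigoplus_{n\ge0}B^{\varphi=p^n}$ with its point $\infty$. Put $\mK=\Frac B$.

For an isocrystal $D$ over $\qpbr$, write $t_N(D)$ for the sum of its slopes. Let $\mE(D)$ be the vector bundle defined by the graded module $\bigoplus_n(D\otimes B)^{\varphi=p^{n+1}}$. We use the following facts from \cite{FF}.
\begin{itemize}
\item[(F1)] The bundle $\mE(D)$ has degree $\dim D-t_N(D)$, and its fibre at $\infty$ is $D_C$. Its generic fibre lies in $(D\otimes\mK)^{\varphi=p}$ and becomes $D\otimes\mK$ after extension of scalars to $\mK$ (Section 8.2).
\item[(F2)] Every vector bundle has a unique Harder--Narasimhan filtration, and a semistable bundle of degree zero is trivial (Th\'eor\`eme 8.2.10).
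\item[(F3)] The ring $B\otimes_{\qpbr}L$ is a domain. Indeed, it is the ring $B$ formed with a finite extension of $\qp$ in place of $\qp$ (Sections 1.4 and 1.6).
\end{itemize}

\subsubsection{}
Let $K$ be a complete extension of $\qpbr$, let $C$ be the completion of an algebraic closure $\overline{K}$, and let $F\subset D_K$ be a subspace. The bundle
\[
 \mE(D,F)=\ker\bigl(\mE(D)\to i_{\infty*}(D_C/F_C)\bigr)
\]
has degree $\dim F-t_N(D)$. We call $F$ \emph{admissible} if $\mE(D,F)$ is trivial. We call it \emph{weakly admissible} if
\[
 \dim(F\cap D'_K)\le t_N(D')
\]
for all sub-isocrystals $D'\subset D$, with equality for $D'=D$. These notions apply to a Berkovich point of a Grassmannian of $D$ by taking for $K$ its completed residue field.

For $a\in L$ and $0\le r\le1$, let $\eta_{a,r}\in\mathbb{A}^{1,\an}_L$ be the seminorm $\sum c_i(T-a)^i\mapsto\max_i|c_i|r^i$. It depends continuously on $r$, and $\eta_{0,1}=\eta_{1,1}$. Hence
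\[
 \Pi=\{\eta_{a,r}: a\in\{0,1\},\ 0\le r\le1\}
\]
is a connected set containing the classical points $0$ and $1$.

\begin{Prop}\label{Prop:Path}
Let $\gamma$ be a morphism from $\mathbb{A}^1_L$ to a Grassmannian of $D_L$. If $\gamma(0)$ and $\gamma(1)$ are weakly admissible, then every point of $\gamma(\Pi)$ is admissible.
\end{Prop}

The proof rests on two lemmas.

\subsection{Galois invariants at a Gauss point}
When $K$ contains $L$, the inclusion $L\subset C$ lifts uniquely to a $\qpbr$-algebra map $L\to\bdr^+$. Its image is fixed by $\Gamma=\Gal(\overline{K}/K)$.

\begin{Lem}\label{Lem:Invariants}
Let $0<r\le1$ be a real number, and let $K$ be the completion of $L(T)$ for the Gauss norm $|\sum c_iT^i|=\max_i|c_i|r^i$. Then $\bdr^{\Gamma}=L$.
\end{Lem}

\begin{proof}
Let $C_0\subset C$ be the completion of $\Lb$. We use two classical theorems. The Ax--Sen--Tate theorem \cite{Ax} says that for a closed subgroup $\Gamma'\subset\Gamma$ the field $C^{\Gamma'}$ is the closure of $\overline{K}{}^{\Gamma'}$. Tate's theorem \cite[Section 3.3]{Tat} says that $C_0(i)^{\Gal(\Lb/L)}=0$ for $i\neq0$.
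\smallskip

\textbf{Step 1: Laurent coefficients.} Choose compatible roots $T^{1/p^n}\in C$ and put $R=\Lb(T^{1/p^\infty})$. This is a Galois extension of $L(T)$. The Gauss norm of radius $r$ on $R$ is Galois invariant, so it is the only extension to $R$ of the absolute value of $L(T)$. It is therefore the absolute value induced by $C$, and $\Gamma\to\Gal(R/L(T))$ is surjective.

A non-zero $f\in R$ is a rational function of some $T^{1/p^n}$. It has no zeros or poles on the annulus $r<|T|<r'$ if $r'$ is close enough to $r$. Let $\sum_{j\in\Z[1/p]}a_j(f)T^j$ be its Laurent expansion there. A single term dominates on the whole annulus, and letting the radius decrease to $r$ gives
\begin{equation}\label{Eq:Sup}
 |f|=\sup_j|a_j(f)|r^j.
\end{equation}
Hence the $a_j$ extend to continuous maps $\widehat{R}\to C_0$ on the closure $\widehat{R}\subset C$, and \eqref{Eq:Sup} still holds. In particular an element of $\widehat{R}$ is determined by its coefficients. For $j\in\Z$ the map $a_j$ is $\Gamma$-equivariant, and for $j\notin\Z$ it vanishes on the closure of $\Lb(T)$. By \eqref{Eq:Sup}, the derivation $\partial=T\,d/dT$ extends continuously to $K$, with $a_j(\partial f)=ja_j(f)$.
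\smallskip

\textbf{Step 2: The invariants embed in $K$.} Let $i\ne0$, and suppose that $\Gamma$ acts on $y\in C$ through the $i$-th power of the cyclotomic character. By Ax--Sen--Tate, $y$ lies in the closure of $\Lb(T)$. Its coefficients vanish by Tate's theorem, so $y=0$.

The graded pieces of $\bdr$ are the $C(i)$, so every non-zero element of $\bdr^\Gamma$ is a unit of $\bdr^+$. Thus $\theta$ is an $L$-linear embedding of $\bdr^\Gamma$ into $C^\Gamma=K$. It remains to show that its image lies in $L$.
\smallskip

\textbf{Step 3: A continuous section modulo $t^2$.} Put $\xi=[p^\flat]-p$ and $A_2=W(\mO_C^\flat)/\xi^2$. Then $B_2=A_2[1/p]=\bdr^+/t^2$ is a Banach algebra for the $\Gamma$-invariant norm
\[
 \|z\|=\inf\{|p|^m:z\in p^mA_2\}.
\]
Since $\theta(A_2)=\mO_C$, every $y\in C$ has a lift to $B_2$ of norm at most $p|y|$. Let $\widetilde{T}=[(T,T^{1/p},\dots)]$. As $B_2$ is local with residue field $C$, there is an $L$-algebra map $\iota:L(T)\to B_2$ with $\iota(T)=\widetilde{T}$. We claim that it is bounded.

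Given $n\ge0$, choose $m\ge0$ with $|p|^{m+1}<r^n\le|p|^m$. Then $\widetilde{T}^n$ is divisible in $A_2$ by $[p^\flat]^m=p^m+mp^{m-1}\xi$, so $\|\widetilde{T}^n\|\le p^2r^n$. Since $L$ is finite over $\qpbr$, there is therefore a constant $\kappa\ge1$ with $\|\iota(f)\|\le\kappa|f|$ for all $f\in L[T]$. For such an $f\ne0$, let $z$ be a lift of $1/f$ with $\|z\|\le p/|f|$. Then $(1-z\iota(f))^2=0$, so
\[
 \iota(1/f)=z\,(2-z\iota(f)),\qquad \|\iota(1/f)\|\le p^2\kappa/|f|.
\]
This proves the claim. Thus $\iota$ extends to a continuous map $K\to B_2$ with $\theta\circ\iota=\mathrm{id}$.
\smallskip

\textbf{Step 4: Invariants have derivative zero.} Write $\epsilon=(\zeta_{p^n})_n$. By Step 1 there is a $g\in\Gamma$ that fixes $\Lb$ and multiplies each $T^{1/p^n}$ by $\zeta_{p^n}$. Then $gt=t$, and $g\widetilde{T}=[\epsilon]\widetilde{T}=(1+t)\widetilde{T}$ in $B_2$. Taylor's formula gives
\begin{equation}\label{Eq:Taylor}
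 g\,\iota(f)=\iota(f)+t\,\partial f
\end{equation}
for $f\in L(T)$, and by continuity for all $f\in K$.

Now let $z\in\bdr^\Gamma$ and $f=\theta(z)\in K$. In $B_2$ we have $z=\iota(f)+tw$ for a unique $w\in C$. The subgroup of $\Gamma$ that fixes $R$ also fixes $z$, $\iota(f)$ and $t$. So $w\in\widehat{R}$ by Ax--Sen--Tate. From $gz=z$ and \eqref{Eq:Taylor} we get $\partial f=w-gw$. Since $g$ acts trivially on $C_0$, it follows that
\[
 ja_j(f)=a_j(w)-g\,a_j(w)=0\qquad\text{for all }j\in\Z.
\]
Hence $f=a_0(f)\in L$.
\end{proof}

\subsection{Descent of the Harder--Narasimhan filtration}
The next argument is the one that Fargues and Fontaine give for $K=L$ in \cite[Chapitre 10]{FF}.

\begin{Lem}\label{Lem:WA}
Let $K$ be a complete extension of $L$ with $\bdr^\Gamma=L$. Then every weakly admissible $F\subset D_K$ is admissible.
\end{Lem}

\begin{proof}
The field $L'=\mK^\Gamma$ lies between $\qpbr$ and $L$. The ring $L'\otimes_{\qpbr}L$ is a subring of $\mK\otimes_{\qpbr}L$, which is a domain by (F3). Hence $L'=\qpbr$.

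The bundle $\mE(D,F)$ is $\Gamma$-equivariant and has degree zero. Suppose that it is not trivial. By (F2), the first step $\mE'$ of its Harder--Narasimhan filtration is $\Gamma$-stable and has positive degree. By (F1), the generic fibre of $\mE'$ spans a subspace of $D\otimes\mK$ that is stable under $\Gamma$ and $\varphi$. The reduced echelon basis of this subspace, with respect to a basis of $D$, is unique and so is fixed by $\Gamma$. The subspace is therefore $D'\otimes\mK$ for a sub-isocrystal $D'\subset D$.

Now $\mE'$ and $\mE(D',F\cap D'_K)$ are saturated subsheaves of $\mE(D,F)$ with the same generic fibre, so they are equal. This gives
\[
 0<\deg\mE'=\dim(F\cap D'_K)-t_N(D'),
\]
which contradicts weak admissibility.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Path}]
At $0$ and $1$ we apply Lemma \ref{Lem:WA} with $K=L$; its hypothesis holds by Tate's theorem. A point $\eta=\eta_{a,r}$ with $r>0$ lies over the generic point of the scheme $\mathbb{A}^1_L$. For each sub-isocrystal $D'$, upper semicontinuity gives
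\[
 \dim\bigl(\gamma(\eta)\cap D'\bigr)\le\dim\bigl(\gamma(0)\cap D'\bigr)\le t_N(D'),
\]
with equalities for $D'=D$. So $\gamma(\eta)$ is weakly admissible. The completed residue field of $\eta$ is the field of Lemma \ref{Lem:Invariants} in the variable $T-a$, and Lemma \ref{Lem:WA} applies again.
\end{proof}

\section{Lifting filtrations}\label{Sec:Lifting}
In this section $(G,X)$ is any Shimura datum of Hodge type and $p$ is any prime. After fixing notation and recalling the Siegel Rapoport--Zink space, we prove Theorem \ref{Thm:Lift}.

\subsection{Points of good reduction}\label{Sec:Good}

\subsubsection{}
Fix a Hodge embedding $G\subset\GSp(V)$ and finitely many tensors $s_\alpha\in V^\otimes$ whose stabiliser is $G$. For small $U$, the variety $\Sh_U$ is smooth of dimension $d=\dim X$. It carries an abelian scheme up to isogeny, with a polarisation up to $\Q^\times$. The $s_\alpha$ define tensors $s_{\alpha,\ell}$ in its $\ell$-adic local systems and horizontal tensors $s_{\alpha,\dR}$ in its de Rham cohomology \cite[Section 2.2]{Kis10}. A point $P\in\Sh(\Lb)$ gives an abelian variety $A_P$ and a tensor-preserving isomorphism $\eta_P$ from $V\otimes\af$ to its adelic Tate module. The Hecke action of $G(\af)$ changes only $\eta_P$.

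We say that $P$ has \emph{good reduction} if $A_P$ does, and then we write $D_P$ for the isocrystal of the reduction $\overline{A}_P$. The crystalline comparison isomorphism turns the $s_{\alpha,p,P}$ into $\varphi$-invariant tensors $s_{\alpha,0,P}\in D_P^\otimes$. We identify $D_P\otimes\Lb$ with $H^1_{\dR}(A_P)$ by the Berthelot--Ogus isomorphism, and we write $\Fil_P$ for the Hodge subspace. We use two standard results.
\begin{itemize}
\item[(A1)] We have $s_{\alpha,0,P}\otimes1=s_{\alpha,\dR,P}$. This is the theorem of Blasius and Wintenberger \cite{Bla}; see \cite[5.6.3]{Moo} and \cite[Section 1.3]{KMS}.
\item[(A2)] Given two abelian varieties over $\Lb$ with good reduction, a homomorphism up to isogeny between their reductions lifts if and only if it respects the Hodge subspaces \cite[Theorem 3.15]{BO}.
\end{itemize}

A quasi-isogeny $f:\overline{A}_P\to\overline{A}_Q$ is \emph{tensor-preserving} if it matches the $s_{\alpha,0}$ and the $s_{\alpha,\ell}$ for all $\ell\ne p$. It then respects the polarisations up to $\Q^\times$. Indeed, since $G\subset\GSp(V)$, the two polarisations on $\overline{A}_P$ differ by an endomorphism that acts on $\ell$-adic cohomology by a scalar, and such an endomorphism is a rational number.

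\subsubsection{}
Let $\mu_0$ be the inverse of a Hodge cocharacter of $(G,X)$. It acts on the dual space $V^*_{\Lb}$ with weights $0$ and $1$. A subspace of an $\Lb$-vector space with tensors is \emph{of type $\mu_0$} if some tensor-preserving isomorphism with $V^*_{\Lb}$ carries it to the weight one space of $\mu_0$.

Let $\mF_P$ be the variety of subspaces of type $\mu_0$ in $D_P\otimes\Lb$. By (A1) and comparison with Betti cohomology, it contains $\Fil_P$. It is a flag variety for $G$ of dimension $d$, and it is closed in the Lagrangian Grassmannian $\LGr(D_P)$. A tensor-preserving $f$ satisfies $f^*\mF_Q=\mF_P$.

\begin{Def}
A point $F\in\mF_P(\Lb)$ is \emph{realised} if $F=f^*\Fil_Q$ for some $Q$ of good reduction and some tensor-preserving $f:\overline{A}_P\to\overline{A}_Q$.
\end{Def}

\subsection{The Siegel Rapoport--Zink space}
Fix $P$, and write $D=D_P$ and $\mF=\mF_P$. Let $L\supset E$ be a field over which $\mF$ is defined. Let $\scrA$ be the Siegel modular scheme of neat level $M=M^pM_p\subset\GSp(V)(\af)$, where $M_p$ is the stabiliser of a self-dual lattice. The point $P$ reduces to a $k$-point of $\scrA$, which has a principally polarised $p$-divisible group. Let $\mM$ be the generic fibre over $L$ of its Rapoport--Zink space. It has the following properties.
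\begin{itemize}
\item[(R1)] There is an \'etale morphism of rigid spaces $\Theta:\mM\to\scrA_L^{\an}$. For $n\in\mM(\Lb)$, the abelian variety $A_n$ at $\Theta(n)$ has good reduction. It comes with a quasi-isogeny $\rho_n:\overline{A}_P\to\overline{A}_n$ that respects the polarisations up to $\Q^\times$. Over $\mM$, the $\ell$-adic cohomology of the universal abelian scheme is constant for $\ell\neq p$, and its de Rham cohomology is $D\otimes\mO_{\mM}$ with the trivial connection. At $n$ these trivialisations are given by $\rho_n^*$. See \cite[Proposition 5.15 and Chapter 6]{RZ}.
\item[(R2)] The period map $\pi:\mM\to\LGr(D)_L^{\an}$, which sends $n$ to the pullback under $\rho_n$ of the Hodge subspace of $A_n$, is \'etale \cite[Proposition 5.17]{RZ}. It is also \'etale as a map of Berkovich spaces, because $\mM$ has no boundary \cite[Section 2.3]{Far}. In particular it is open for the Berkovich topology.
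\item[(R3)] The image of $\pi$ contains every admissible point of $\LGr(D)_L^{\an}$.
\end{itemize}
Without polarisations, (R3) is \cite[Theorem 6.2.1]{SW}, a result that goes back to Faltings and Hartl. It provides a $p$-divisible group $H$ over $\mO_C$ with the given period. If the period is Lagrangian, the polarisation lifts to a quasi-isogeny $H\to H^\vee$ by Grothendieck--Messing theory. It becomes principal when we replace $H$ by the isogenous group defined by a self-dual lattice in $V_pH$. This gives (R3) as stated.

\subsection{Analytic continuation}
Put $N=\pi^{-1}(\mF^{\an})$. It is closed in $\mM$ and \'etale over $\mF^{\an}$, so it is smooth of pure dimension $d$.

\begin{Lem}\label{Lem:Continuation}
Let $N_0$ be a connected component of $N$. If $\pi(n)$ is realised for one $n\in N_0(\Lb)$, then it is realised for all $n\in N_0(\Lb)$.
\end{Lem}

\begin{proof}
Suppose that $\pi(n)=f^*\Fil_Q$. By (A2), $f\rho_n^{-1}$ lifts to a quasi-isogeny $\phi:A_n\to A_Q$, and $\phi$ respects the polarisations up to $\Q^\times$. So $\phi$ carries the level structure of $A_n$ to the $M$-orbit of $\eta_Q\circ h$ for some $h\in\GSp(V)(\af)$. Choose a small compact open $U\subset G(\af)\cap hMh^{-1}$. The Hodge embedding followed by translation by $h$ is a finite morphism $j:\Sh_U\to\scrA_E$ with $j(Q)=\Theta(n)$. The pullback under $j$ of the universal abelian scheme is canonically isogenous to the abelian scheme on $\Sh_U$, and at $Q$ this quasi-isogeny is $\phi$.

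Let $Z$ be the connected component containing $(n,Q)$ of the rigid space
\[
 \mM\times_{\scrA_L^{\an}}\Sh_{U,L}^{\an}.
\]
It is finite over $\mM$. It is also \'etale over $\Sh_{U,L}^{\an}$, and so it is smooth of dimension $d$. A point $z=(n',Q')\in Z(\Lb)$ gives a quasi-isogeny $A_{n'}\to A_{Q'}$, so $A_{Q'}$ has good reduction. Composing the reduction of this quasi-isogeny with $\rho_{n'}$, we obtain
\[
 f_z:\overline{A}_P\to\overline{A}_{Q'}\qquad\text{with}\qquad f_z^*\Fil_{Q'}=\pi(n').
\]
For $z=(n,Q)$ we recover $f$.

We claim that every $f_z$ is tensor-preserving. Pull back $s_{\alpha,\ell}$ and $s_{\alpha,\dR}$ from $\Sh_U$ to $Z$. By (R1), they become a section of a constant local system and a horizontal section of $D^\otimes\otimes\mO_Z$. At $(n,Q)$ their values are $s_{\alpha,\ell,P}$ and $s_{\alpha,0,P}\otimes1$, by (A1) and because $f$ is tensor-preserving. Since $Z$ is smooth and connected, they have these values everywhere. The claim follows from (A1) at $Q'$.

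Thus $\pi(n')$ lies in $\mF$ and is realised, for every $(n',Q')\in Z(\Lb)$. As $Z$ is reduced and connected, the finite map $Z\to\mM$ factors through $N_0$. Its image is a closed analytic subset of dimension $d$. The space $N_0$ is smooth and connected of dimension $d$, hence irreducible, so the image is all of $N_0$. Therefore $Z(\Lb)\to N_0(\Lb)$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Lift}]
Let $F\in\mF(\Lb)$ be weakly admissible. The group elements that move a given point of $\mF$ into the big cell form a dense open set. So $\Fil_P$ and $F$ lie in a common translate of the big cell, which is an affine space. After enlarging $L$, there is thus a morphism $\gamma:\mathbb{A}^1_L\to\mF$ with $\gamma(0)=\Fil_P$ and $\gamma(1)=F$. The subspace $\Fil_P$ is weakly admissible, since it comes from a crystalline representation. By Proposition \ref{Prop:Path} and (R3), the connected set $\gamma(\Pi)$ is contained in $\pi(N)$.

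By Lemma \ref{Lem:Continuation}, we can write $N=N^+\sqcup N^-$, with $N^\pm$ unions of connected components, so that $\pi(n)$ is realised for all $n\in N^+(\Lb)$ and for no $n\in N^-(\Lb)$. By (R2), the sets $\pi(N^+)$ and $\pi(N^-)$ are open in the Berkovich space $\mF^{\an}$. They are disjoint. Otherwise their intersection would contain an $\Lb$-point, and as $\pi$ is \'etale this point would lift to both $N^+(\Lb)$ and $N^-(\Lb)$.

The point $\Fil_P$ is realised by $(P,\mathrm{id})$, so it lies in $\pi(N^+)$. Hence $\gamma(\Pi)\subset\pi(N^+)$, and $F$ is realised.
\end{proof}

\section{Uniformisation of isogeny classes}\label{Sec:Unif}
We now impose the assumptions of Section \ref{Sec:Main}. We recall the integral models and prove Theorem \ref{Thm:CM}. We then lift $p$-divisible groups with tensors to characteristic zero and prove Theorem \ref{Thm:Unif}.

\subsection{Integral models}

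\subsubsection{}
Choose the Hodge embedding and a lattice $V_{\zp}\subset V_{\qp}$ as in \cite[Section 4]{KP}, and let $\Lambda=V_{\zp}^*$ be the linear dual. Then $\mG$ is a closed subgroup scheme of $\GL(\Lambda)$ containing the scalars, and we may take the $s_\alpha$ to lie in $\Lambda^\otimes$ and to have stabiliser $\mG$. For $U=U^pU_p$, the model $\scrS_U$ is the normalisation of the closure of $\Sh_U$ in a Siegel model. The latter classifies abelian schemes up to prime-to-$p$ isogeny, with a prime-to-$p$ level structure and a polarisation up to $\Z_{(p)}^\times$ whose degree has fixed $p$-adic valuation.

The $\scrS_U$ are flat over $\mO_{E,(v)}$ and finite over the Siegel models, and the transition maps are finite \'etale. So each $P\in\Sh(\Lb)$ of good reduction has a reduction $x\in\scrS_{U_p}(k)$, and every $x$ arises in this way. The abelian variety $A_x$ is the reduction of the member of the isogeny class $A_P$ whose $p$-adic Tate module is $\eta_P(V_{\zp})$. It inherits a prime-to-$p$ level structure $\eta_x$ and tensors $s_{\alpha,\ell,x}$ and $s_{\alpha,0,x}$, which do not depend on $P$ \cite[Proposition 1.3.7]{KMS}. Write $\DD_x$ for its Dieudonn\'e module.

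The isogeny class $\scrI_x$ consists of the $y$ for which there is a tensor-preserving quasi-isogeny $A_x\to A_y$. Isogeny classes in $\scrS_U(k)=\scrS_{U_p}(k)/U^p$ are the images of these sets.

\subsubsection{}
Let $\Adm(\mu_0)\subset G(\qpbr)$ be the union of the double cosets $\mG(W)\dot{w}\mG(W)$, where $w$ runs over the $\mu_0$-admissible subset of the Iwahori--Weyl group. As in \cite{vH}, we put $\mu=\sigma(\mu_0)$, so that $\Adm(\mu)=\sigma(\Adm(\mu_0))$, and
\[
 X(\mu,b)=\{g\in G(\qpbr)/\mG(W): g^{-1}b\sigma(g)\in\Adm(\mu)\}.
\]
We use two properties of individual points of the models. Both are also inputs to \cite{vH}.
\begin{itemize}
\item[(S1)] For each $x$ there is a tensor-preserving isomorphism $\DD_x\simeq\Lambda_W$. Under it the Frobenius becomes $b\sigma$ with $b\in\Adm(\mu)$ \cite[Sections 5.6 and 6.7]{Zho}.
\item[(S2)] Two points of $\scrS_U(k)$ with the same image in the Siegel model and the same tensors $s_{\alpha,0}$ are equal \cite[Corollary 6.3]{Zho}.\footnote{This is the only place where the deformation theory of \cite{KP} enters, and it is used only for the injectivity in Section \ref{Sec:ProofUnif}. That theory should be read with the correction in \cite{KPZ}, which concerns the choice of Hodge embedding.}
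\end{itemize}
From now on we fix $x$, a point $P$ reducing to $x$, and an isomorphism as in (S1). This determines $b$ and identifies $D_P$ with $(\Lambda_{\qpbr},b\sigma)$. The algebraic group $I_x$ over $\Q$ of tensor-preserving self quasi-isogenies of $A_x$ embeds into $G$ over $\afp$ by means of $\eta_x$. Over $\qp$ it embeds into the $\sigma$-centraliser $J_b$ by $i\mapsto(i^*)^{-1}$.

\subsection{CM lifts}
We need two results of Kisin, Madapusi Pera and Shin. Neither depends on uniformisation.
\begin{itemize}
\item[(T1)] The group $I_x$ is reductive and has the same absolute rank as $G$ \cite[Theorem 6]{KMS}. This is a form of Tate's theorem on endomorphisms of abelian varieties over finite fields.
\item[(T2)] Suppose that $G_{\qp}$ is quasi-split, and let $T\subset J_b$ be a maximal torus. Then $T$ has a cocharacter $\mu_T$ that is conjugate to $\mu_0$ in $G_{\Lb}\supset J_{b,\Lb}$ and whose average under $\Gal(\overline{\Q}_p/\qp)$ is the Newton cocharacter $\nu_b$. This is a group-theoretic property of classes $[b]\in B(G,\{\mu_0\})$ with $\mu_0$ minuscule. See \cite[Corollary 1.1.17]{KMS} and its proof, and compare the proof of \cite[Theorem 9.4]{Zho}.
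\end{itemize}

\begin{proof}[Proof of Theorem \ref{Thm:CM}]
Let $T\subset I_x$ be a maximal torus. By (T1), $T_{\qp}$ is a maximal torus of $J_b$. Choose $\mu_T$ as in (T2), and let $F\in\mF_P(\Lb)$ be its weight one space. It is stable under $T$.

We check that $F$ is weakly admissible. If $D'\subset D_P$ is a $T$-stable sub-isocrystal, then $T$ acts on $\det D'$ by a character $\chi$. This character is defined over $\qp$, because $T(\qp)$ commutes with Frobenius. Hence
\[
 \dim(F\cap D'_{\Lb})=\langle\chi,\mu_T\rangle=\langle\chi,\nu_b\rangle=t_N(D').
\]
This applies to $D_P$ itself. It also applies to the first step of the Harder--Narasimhan filtration of the filtered isocrystal $(D_P,F)$, which is $T$-stable because it is unique. So $F$ is weakly admissible.

Theorem \ref{Thm:Lift} gives $Q$ and $f$ with $f^*\Fil_Q=F$, and the reduction of $Q$ lies in $\scrI_x$. By (A2), the action of $fTf^{-1}$ on $\overline{A}_Q$ lifts to $A_Q$. Write $Q=[h,g]\in\Sh(\mathbb{C})$, so that $H_1(A_Q,\Q)$ is $V$ with the Hodge structure $h$. Then $T$ acts faithfully on $V$ and commutes with $h$. It fixes the $s_\alpha$, as one sees in $\ell$-adic cohomology. By (T1) it is therefore a maximal torus of $G$. So $h$ factors through $T_{\mathbb{R}}$, and $Q$ is special.
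\end{proof}

\subsection{Lifting $p$-divisible groups with tensors}
The following lemma is a variant of the adapted liftings of \cite[Section 1.1]{Kis17} and \cite[Section 4]{Zho}. We give a direct proof.

\begin{Lem}\label{Lem:Adapted}
Let $b'\in\Adm(\mu)$. For some $L$ there are a $p$-divisible group $H$ over $\mO_L$ and isomorphisms
\[
 \DD(H_k)\simeq(\Lambda_W,b'\sigma),\qquad (T_pH)^*\simeq\Lambda
\]
with the following properties. The tensors $s_\alpha$ on $(T_pH)^*$ are Galois invariant and correspond to the tensors $s_\alpha$ on $\DD(H_k)$ under the crystalline comparison. The Hodge subspace of $H$ in $\DD(H_k)\otimes\Lb$ is of type $\mu_0$.
\end{Lem}

\subsubsection{}
Let $\fS=W[[u]]$, with Frobenius $\varphi(u)=u^p$. A uniformiser of $L$ gives an isomorphism $\mO_L\simeq\fS/e$, where we scale the Eisenstein polynomial $e$ so that $e(0)=p$. The proof uses three local results.
\begin{itemize}
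\item[(L1)] Let $M^{\mathrm{loc}}$ be the closure, in the Grassmannian of $\Lambda\otimes\mO_{E_v}$, of the variety of subspaces of type $\mu_0$. If $c\in\Adm(\mu_0)$, then $p\Lambda_W\subset pc^{-1}\Lambda_W\subset\Lambda_W$, and $pc^{-1}\Lambda_W/p\Lambda_W$ is a $k$-point of $M^{\mathrm{loc}}$. This is part of the description of the special fibre of the local model; see \cite[Proposition 2.3.7]{KP} and \cite[Section 3]{Zho}.
\item[(L2)] Every $\mG$-torsor on the complement of the closed point of $\Spec\fS$ is trivial \cite[Proposition 1.4.3]{KP}.
\item[(L3)] There is a fully faithful tensor functor $\mathbb{T}\mapsto\fM$ from lattices in crystalline representations of $\Gal(\Lb/L)$ to finite free $\fS$-modules with an isomorphism $\Phi:\varphi^*\fM[1/e]\to\fM[1/e]$. There are isomorphisms of tensor functors
\[
 D_{\mathrm{cris}}\simeq\varphi^*(\fM/u)[1/p],\quad D_{\dR}\simeq(\varphi^*\fM/e)[1/p],\quad \mathbb{T}\otimes_{\zp}\mO\simeq\fM\otimes_{\fS}\mO,
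\]
where $\mO$ is an $\fS$-algebra that is faithfully flat over $\zp$. If $e\fM\subset\Phi(\varphi^*\fM)\subset\fM$, then $\fM$ comes from $(T_pH)^*$ for a $p$-divisible group $H$ over $\mO_L$. In that case $\DD(H_k)=\varphi^*(\fM/u)$, and the Hodge subspace is spanned by the kernel of $\Phi$ modulo $e$. See \cite[Theorems 1.2.1 and 1.4.2]{Kis10} and \cite[Theorem 3.3.2]{KP}.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{Lem:Adapted}]
Put $c=\sigma^{-1}(b')$. Since $M^{\mathrm{loc}}$ is flat, the point given by (L1) lifts to a direct summand $F\subset\Lambda\otimes\mO_L$ of type $\mu_0$, for some $L$. After enlarging $L$, the space $F_L$ is the weight one space of a conjugate $\mu'$ of $\mu_0$ that is defined over $L$. Let $\fN\subset\Lambda_{\fS}$ be the preimage of $F$. It is a free $\fS$-module, as one sees by lifting a basis adapted to $F$. The completed local ring of $\fS$ at the prime $(e)$ is $L[[e]]$, and
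\[
 \fN[1/e]=\Lambda\otimes\fS[1/e],\qquad \fN\otimes L[[e]]=e\,\mu'(e)^{-1}\bigl(\Lambda\otimes L[[e]]\bigr).
\]
The element $e\,\mu'(e)^{-1}$ lies in $G(L((e)))$, and $\fS[1/e]$ and $L[[e]]$ give a flat cover of the punctured spectrum of $\fS$. So the tensor-preserving isomorphisms $\Lambda_{\fS}\to\fN$ form a $\mG$-torsor there. It has a section by (L2), which extends over the closed point because both modules are free. Thus $\fN=a\Lambda_{\fS}$ for some $a\in\mG(\fS[1/e])$.

Setting $u=0$ gives $a(0)\Lambda_W=pc^{-1}\Lambda_W$. After multiplying $a$ on the right by an element of $G(\qpbr)\cap\GL(\Lambda_W)=\mG(W)$, we may assume that $a(0)=pc^{-1}$.

Now take $\fM=\Lambda_{\fS}$ and $\Phi=ea^{-1}\in\mG(\fS[1/e])$. The inclusions $e\Lambda_{\fS}\subset\fN\subset\Lambda_{\fS}$ show that $\Phi$ and $e\Phi^{-1}$ have entries in $\fS$. So (L3) gives a $p$-divisible group $H$. Since $\Phi(0)=c$, we have $\DD(H_k)=(\Lambda_W,\sigma(c)\sigma)=(\Lambda_W,b'\sigma)$.

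The $s_\alpha$ are $\Phi$-invariant. By full faithfulness they come from Galois invariant tensors on $(T_pH)^*$, whose crystalline and de Rham realisations are again the $s_\alpha$. The kernel of $\Phi$ modulo $e$ is $F$, so the Hodge subspace is of type $\mu_0$. Finally, there is a tensor-preserving isomorphism between $(T_pH)^*$ and $\Lambda$ over $\mO$. Such isomorphisms therefore form a $\mG$-torsor over $\zp$. It is trivial by Lang's theorem, since $\mG$ is smooth with connected special fibre.
\end{proof}

\subsection{Proof of uniformisation}\label{Sec:ProofUnif}

\begin{proof}[Proof of Theorem \ref{Thm:Unif}]
Let $\widetilde{\scrI}_x$ be the set of pairs $(y,f)$, where $y\in\scrS_{U_p}(k)$ and $f:A_x\to A_y$ is a tensor-preserving quasi-isogeny. The group $I_x(\Q)$ acts by $i\cdot(y,f)=(y,fi^{-1})$, with quotient $\scrI_x$. By (S1) for $y$, we have $f^*\DD_y=g\Lambda_W$ for a unique $g\in X(\mu,b)$. So there is a map
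\begin{equation}\label{Eq:Map}
 \widetilde{\scrI}_x\to X(\mu,b)\times G(\afp),\qquad (y,f)\mapsto(g,\ \eta_x^{-1}f^{-1}\eta_y).
\end{equation}
It is equivariant for $I_x(\Q)$ and for $G(\afp)$, and it suffices to show that it is bijective.
\smallskip

\textbf{Step 1: Injectivity.} Suppose that $(y,f)$ and $(y',f')$ have the same image. Then $f'f^{-1}$ is a prime-to-$p$ quasi-isogeny that respects the level structures and the tensors. It respects the polarisations up to a rational number, which is a $p$-adic unit by comparison of degrees. So $y$ and $y'$ have the same image in the Siegel model at every level, and $y=y'$ by (S2). Then $f'f^{-1}$ acts trivially on the $\ell$-adic Tate modules, so $f=f'$.
\smallskip

\textbf{Step 2: Surjectivity.} By $G(\afp)$-equivariance it is enough to reach every first coordinate. Let $g\in G(\qpbr)$ represent an element of $X(\mu,b)$. Apply Lemma \ref{Lem:Adapted} to $b'=g^{-1}b\sigma(g)$. Then $g$ is a tensor-preserving isomorphism of isocrystals $\DD(H_k)[1/p]\to D_P$. It carries the Hodge subspace of $H$ to a weakly admissible point $F\in\mF_P(\Lb)$.

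Theorem \ref{Thm:Lift} gives $Q$ and $f$ with $f^*\Fil_Q=F$. So $g^{-1}f^*:D_Q\to\DD(H_k)[1/p]$ is a tensor-preserving isomorphism of filtered isocrystals. The functor $D_{\mathrm{cris}}$ and the Tate module functor on $p$-divisible groups \cite{Tat} are fully faithful. After enlarging $L$, this isomorphism is therefore induced by a quasi-isogeny $H\to A_Q[p^\infty]$ that preserves the \'etale tensors. The composite
\[
 V_{\qp}\simeq V_pH\longrightarrow V_pA_Q\xrightarrow{\ \eta_Q^{-1}\ }V_{\qp}
\]
fixes the $s_\alpha$, so it is an element $g_p\in G(\qp)$. Replace $Q$ by its Hecke translate $Qg_p$. This changes neither $A_Q$ nor its tensors, and now $\eta_Q(V_{\zp})$ is the image of $T_pH$. The reduction $y$ of $Q$ then has $p$-divisible group $H_k$, and $f^*\DD_y=g\Lambda_W$. So $(y,f)$ has first coordinate $g$.
\end{proof}

\begin{Rem}
The bijection is also compatible with Frobenius. Let $q=p^s$ be the order of the residue field of $v$, and let $y'$ be the image of $y$ under the $q$-Frobenius. The relative Frobenius $A_y\to A_y^{(q)}=A_{y'}$ preserves tensors and level structures, and it pulls $\DD_{y'}$ back to $\varphi^s\DD_y$. Under \eqref{Eq:Map}, Frobenius therefore acts by $(b\sigma)^s$ on $X(\mu,b)$ and trivially on $G(\afp)$.
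\end{Rem}

\begin{thebibliography}{99}
\bibitem{Ax} J. Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra \textbf{15} (1970).
\bibitem{BO} P. Berthelot and A. Ogus, \emph{$F$-isocrystals and de Rham cohomology. I}, Invent. Math. \textbf{72} (1983).
\bibitem{Bla} D. Blasius, \emph{A $p$-adic property of Hodge classes on abelian varieties}, in Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 2, 1994.
\bibitem{Bri} O. Brinon, \emph{Repr\'esentations cristallines dans le cas d'un corps r\'esiduel imparfait}, Ann. Inst. Fourier \textbf{56} (2006).
\bibitem{Far} L. Fargues, \emph{Cohomologie des espaces de modules de groupes $p$-divisibles et correspondances de Langlands locales}, Ast\'erisque \textbf{291} (2004).
\bibitem{FF} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).
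\bibitem{GLX} I. Gleason, D. G. Lim and Y. Xu, \emph{The connected components of affine Deligne--Lusztig varieties}, arXiv:2208.07195.
\bibitem{GL} I. Gleason and J. Louren\c{c}o, \emph{On the connectedness of $p$-adic period domains}, arXiv:2210.08625.
\bibitem{Har11} U. Hartl, \emph{Period spaces for Hodge structures in equal characteristic}, Ann. of Math. \textbf{173} (2011).
\bibitem{vH} P. van Hoften, \emph{Mod $p$ points on Shimura varieties of parahoric level}, with an appendix by R. Zhou, Forum Math. Pi \textbf{12} (2024).
\bibitem{HP} B. Howard and G. Pappas, \emph{Rapoport--Zink spaces for spinor groups}, Compos. Math. \textbf{153} (2017).
\bibitem{Kis10} M. Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{23} (2010).
\bibitem{Kis17} M. Kisin, \emph{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{30} (2017).
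\bibitem{KMS} M. Kisin, K. Madapusi Pera and S. W. Shin, \emph{Honda--Tate theory for Shimura varieties}, Duke Math. J. \textbf{171} (2022).
\bibitem{KP} M. Kisin and G. Pappas, \emph{Integral models of Shimura varieties with parahoric level structure}, Publ. Math. IH\'ES \textbf{128} (2018).
\bibitem{KPZ} M. Kisin, G. Pappas and R. Zhou, \emph{Integral models of Shimura varieties with parahoric level structure, II}, 2024.
\bibitem{KZ} M. Kisin and R. Zhou, \emph{Strongly compatible systems associated to semistable abelian varieties}, arXiv:2505.02165.
\bibitem{LR} R. P. Langlands and M. Rapoport, \emph{Shimuravariet\"aten und Gerben}, J. Reine Angew. Math. \textbf{378} (1987).
\bibitem{Moo} B. Moonen, \emph{Models of Shimura varieties in mixed characteristics}, in Galois representations in arithmetic algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{254}, 1998.
\bibitem{Ohk} S. Ohkubo, \emph{The $p$-adic monodromy theorem in the imperfect residue field case}, Algebra Number Theory \textbf{7} (2013).
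\bibitem{Rap} M. Rapoport, \emph{A guide to the reduction modulo $p$ of Shimura varieties}, Ast\'erisque \textbf{298} (2005).
\bibitem{RZ} M. Rapoport and Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. \textbf{141}, 1996.
\bibitem{SW} P. Scholze and J. Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. \textbf{1} (2013).
\bibitem{ShW} X. Shen and P. Wu, \emph{On $p$-adic uniformization of Shimura varieties}, arXiv:2611.40550.
\bibitem{SZ} X. Shen and R. Zhao, \emph{Bruhat--Tits buildings and $p$-adic period domains}, arXiv:2502.13468.
\bibitem{Tat} J. Tate, \emph{$p$-divisible groups}, in Proceedings of a conference on local fields (Driebergen, 1966), Springer, 1967.
\bibitem{Zho} R. Zhou, \emph{Mod $p$ isogeny classes on Shimura varieties with parahoric level structure}, Duke Math. J. \textbf{169} (2020).
\end{thebibliography}

\end{document}
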